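\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Sv}{\mathcal S}
\newcommand{\tg}{{\rm tg}}
\newcommand{\eps}{\varepsilon}

\title{Half-integer densities and $C^1$ regularity of locally closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\R^n$ be a locally closed set whose tangent cones are $k$-planes depending continuously on the point. We show that $X$ is a $C^1$ manifold if and only if the interval between its lower and upper densities never contains one of the values $3/2,2,5/2,\dots,\infty$, and that no value can be removed from this list. If the upper density is finite and these values are avoided only outside a set of $(k-1)$-dimensional measure zero, then the density exists and is an integer at every point, and it equals $1$ exactly at the $C^1$ points. No definability is assumed.
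\end{abstract}

\maketitle

\section{Introduction}

For $x\in X\subset\R^n$, the \emph{tangent cone} $\tg_xX$ consists of the limits of the sequences $a_i(x_i-x)$ with $a_i\ge0$, $x_i\in X$ and $x_i\to x$. Fix $k\ge1$. We say that $X$ has \emph{continuous tangent $k$-planes} if each $\tg_xX$ is a linear space of dimension $k$ and $x\mapsto\tg_xX$ is a continuous map to the Grassmannian. The \emph{lower} and \emph{upper densities} $\Theta_*(X,x)$ and $\Theta^*(X,x)$ are the lower and upper limits, as $r\to0$, of
$$\frac{\Hm^k(X\cap\B(x,r))}{\mu_kr^k},$$
where $\mu_k$ is the volume of the unit ball of $\R^k$. When they agree, their value is the \emph{density} $\theta(X,x)$. We put
$$I(X,x):=[\Theta_*(X,x),\Theta^*(X,x)],\qquad \Sv:=\{\tfrac32,2,\tfrac52,3,\dots\}\cup\{\infty\}.$$

A locally closed set with continuous tangent $k$-planes may branch, so it need not be a manifold. Ghomi and Howard \cite{gh} showed that for $k=n-1$ it is a union of $C^1$ hypersurfaces, and a $C^1$ hypersurface if $\sup\Theta_*<3/2$. Kurdyka, Le Gal and Nguyen \cite{kln} showed that in any codimension it is a $C^1$ manifold if it is definable in an o-minimal structure and $\theta<3/2$ everywhere. They also characterized definable $C^1$ manifolds by the equality of tangent and paratangent cones, and observed that this second criterion fails without definability. Rocha and Sampaio \cite{rs} gave further criteria for definable sets, one of which replaces the density bound by Lipschitz normal embedding. For the earlier history see \cite{bg}.

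We determine exactly which densities have to be excluded. A locally closed set with continuous tangent $k$-planes is a $C^1$ manifold if and only if $I(X,x)\cap\Sv=\emptyset$ for all $x\in X$ (Corollary \ref{cor_main}). Every element of $\Sv$ is needed (Example \ref{exa_values}).

This follows from our main result, Theorem \ref{thm_main}, which allows an exceptional set. If $\Theta^*$ is finite and $I(X,x)\cap\Sv=\emptyset$ for $\Hm^{k-1}$-almost every $x$, then $X$ is locally a branched covering, $\theta$ is an integer everywhere, and the singular set is $\{\theta\ge2\}$. In particular, the condition ``$\theta<3/2$ everywhere'' of \cite{kln} can be weakened, with no definability, to
\begin{center}
$\theta<2$ everywhere, and $\theta\neq3/2$ at $\Hm^{k-1}$-almost every point.
\end{center}
The measure $\Hm^{k-1}$ is optimal, and the finiteness assumption cannot be omitted (Examples \ref{exa_values} and \ref{exa_finite}). We also obtain a version, in any codimension, of the Ghomi--Howard decomposition into manifolds (Corollary \ref{cor_union}).

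Section 5 concerns hypotheses on the lower density alone. For $k\ge2$ the same conclusions hold if $\Theta_*<3/2$ outside a countable set (Theorem \ref{thm_lower}). For every $\eps>0$ they can fail with an exceptional set of dimension less than $k-2+\eps$ (Example \ref{exa_lower}). This settles the admissible dimension for surfaces. For $k\ge3$ we do not know the optimal dimension in this last problem.

The main tool, Proposition \ref{prop_means}, is inspired by Federer's criterion for finite perimeter \cite[4.5.11]{fed} and its refinement by Chleb\'ik \cite{ch}. In the latter, the variation of a set along lines is detected by the points where the set and its complement both have upper density at least $1/2$. We must handle unbounded integer-valued functions and variable ellipsoids, and our proof does not use these results.

In what follows $\B(x,r)$ is an open ball, $\Hm^s$ is Hausdorff measure and $|\cdot|$ is Lebesgue measure; the point $\R^0$ has measure $1$. Manifolds are embedded and have no boundary. We write $\Sigma$ for the \emph{singular set} of $X$, that is, the set of points of $X$ near which $X$ is not a $k$-dimensional $C^1$ manifold. Ellipsoids are open and centered at $0$. Cubes are open, with edges parallel to the axes. A \emph{coordinate segment} of a cube is a nonempty intersection of the cube with a line parallel to an axis, and ``almost every coordinate segment'' refers to each of the $k$ directions. By Fubini's theorem, a measurable function that is a.e.\ constant on almost every coordinate segment is a.e.\ constant.

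\section{Counting the sheets}

In this section $X$ is locally closed with continuous tangent $k$-planes, and $\pi:\R^n\to\R^k$ is linear. Let $X^\pi$ be the open subset of $X$ where $\pi|_{\tg_xX}$ is bijective. For $x\in X^\pi$ let $\Lambda_x:\R^k\to\tg_xX$ be the inverse map, and let $E_x:=\{w:\|\Lambda_xw\|<1\}$. Both depend continuously on $x$. Since ${\rm id}-\Lambda_x\pi$ vanishes on $\tg_xX$,
\begin{equation}\label{eq_tangent}
y-x=\Lambda_x(\pi y-\pi x)+o(\|y-x\|)\quad\text{as }y\to x\text{ in }X.
\end{equation}
Hence $X^\pi$ is the increasing union of the relatively closed sets
$$X^\pi_j:=\{x\in X^\pi:\|y-x\|\le j\|\pi y-\pi x\|\text{ for all }y\in X\cap\B(x,1/j)\}.$$

\begin{dfn}
A \emph{chart} is a pair $(U,Q)$, where $U$ is a nonempty open subset of $X^\pi$ and $Q\supset\pi(U)$ is a cube, such that $\pi:U\to Q$ is proper. Its \emph{counting function} is $N(z):={\rm card}(U\cap\pi^{-1}(z))$, $z\in Q$. The chart is \emph{centered at} $x\in U$ if $N(\pi x)=1$.
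\end{dfn}

Every $x\in X^\pi_j$ is the center of arbitrarily small charts. Indeed, take $\rho<1/j$ so small that $X\cap\overline\B(x,\rho)$ is a compact subset of $X^\pi$, and a cube $Q$ with $\pi x\in Q\subset\B(\pi x,\rho/j)$. No point of $X\cap\partial\B(x,\rho)$ projects into $Q$, so $U=X\cap\B(x,\rho)\cap\pi^{-1}(Q)$ will do.

The next lemma is adapted from \cite[Section 3]{gh} and \cite[Section 3]{kln}.

\begin{lem}\label{lem_chart}
Let $(U,Q)$ be a chart.
\begin{enumerate}
\item The map $\pi:U\to Q$ is open and onto, and $N$ is finite and lower semicontinuous.
\item A continuous section $\sigma$ of $\pi|_U$ over an open set is $C^1$, and $d_z\sigma=\Lambda_{\sigma(z)}$. If $N=1$ a.e., then $U\cap\Sigma=\emptyset$.
\item The set $\pi(U\cap\Sigma)$ is closed in $Q$, and $\pi|_U$ is a covering over its complement.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $\pi(U)$ is nonempty and closed in $Q$. If it is not $Q$, some open ball misses $\pi(U)$ and has a point $\pi y$, $y\in U$, on its boundary. Then $\pi(\tg_yX)$ lies in a half-space, which is absurd. Applying this surjectivity to small charts shows that $\pi|_U$ is open. The fibers are compact, and discrete by \eqref{eq_tangent}, hence finite. Openness gives the semicontinuity.

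(ii) The first assertion follows from \eqref{eq_tangent}. If $N=1$ a.e., the open set $\{N\ge2\}$ is empty. The proper bijection $\pi|_U$ then has a continuous inverse, and $U$ is a $C^1$ graph.

(iii) Proper maps are closed, and proper local homeomorphisms are coverings.
\end{proof}

\begin{lem}\label{lem_density}
If $(U,Q)$ is centered at $x$, then $\Theta_*(X,x)$ and $\Theta^*(X,x)$ are the lower and upper limits, as $r\to0$, of the mean of $N$ over $\pi x+rE_x$.
\end{lem}

\begin{proof}
Partition $U$ into countably many Borel sets, each contained in some $X^\pi_j$ and of diameter less than $1/j$. On each piece $\pi$ has a Lipschitz inverse $\sigma$. At almost every $z$ the differential of $\sigma$ is a right inverse of $\pi$ with values in $\tg_{\sigma(z)}X$, so it equals $\Lambda_{\sigma(z)}$. The Jacobian of $\Lambda_y$ is $\mu_k/|E_y|$. By properness, the sets $U_r:=U\cap\pi^{-1}(\pi x+rE_x)$ shrink to $x$. The area formula \cite[3.2.3]{fed} therefore gives
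$$\Hm^k(U_r)=(1+o(1))\frac{\mu_k}{|E_x|}\int_{\pi x+rE_x}N.$$
By \eqref{eq_tangent}, for any $\eps\in(0,1)$ and all small $r$ we have $U_{(1-\eps)r}\subset X\cap\B(x,r)\subset U_{(1+\eps)r}$. The lemma follows.
\end{proof}

\section{Means of integer-valued functions}

This section is devoted to Proposition \ref{prop_means}. We start by showing that any measurable graph bisects, on average, the small ellipsoids centered on it.

\begin{lem}\label{lem_half}
Let $G\subset\R^{k-1}$ be bounded and measurable, $h:G\to\R$ a measurable function, and $(E_y)_{y\in G}$ a measurable family of ellipsoids in $\R^k$. Let $p^\pm(y,r)$ be the proportion of the volume of $(y,h(y))+rE_y$ occupied by
$$G^\pm:=\{(y',h(y')\pm s):y'\in G,\ s>0\}.$$
Then $\int_Gp^\pm(y,r)\,dy\to|G|/2$ as $r\to0$.
\end{lem}

\begin{proof}
Assume first that $E_y=E$ is constant. Then
$$|rE|\int_Gp^\pm\,dy=\int_G\int_G\int_0^\infty\chi_{rE}\big(y'-y,\,h(y')-h(y)\pm s\big)\,ds\,dy'\,dy.$$
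Exchanging $y$ and $y'$ and using $E=-E$, we find $\int_Gp^+=\int_Gp^-$. At each density point of $G$ we have $p^++p^-\to1$, and dominated convergence gives the result.

In general, fix $\eps>0$. Choose a countable measurable partition $(G_i)$ of $G$ and ellipsoids $E^i$ such that $\chi_{E_y}/|E_y|$ is within $\eps$ of $\chi_{E^i}/|E^i|$ in $L^1$ for all $y\in G_i$. For $y\in G_i$ define $q^\pm(y,r)$ like $p^\pm(y,r)$, using $G_i$ and $E^i$ in place of $G$ and $E_y$. The first case gives $\int_Gq^\pm\to|G|/2$. At the density points of $G_i$ we have $\limsup_{r\to0}|p^\pm-q^\pm|\le\eps$. Integrate and let $\eps\to0$.
\end{proof}

Now let $Q\subset\R^k$ be a cube, $F$ a relatively closed subset of $Q$, and $(E_z)_{z\in F}$ a continuous family of ellipsoids. Let $N:Q\to\{1,2,\dots\}$ be a Borel function equal to $1$ on $F$, and extend it by $1$ outside $Q$. For $z\in F$ let $A(z,r)$ be the mean of $N$ over $z+rE_z$, and let $A_*(z)$, $A^*(z)$ be its lower and upper limits as $r\to0$. The function $A$ is lower semicontinuous by Fatou's lemma. It is continuous if $N$ is essentially bounded.

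\begin{prop}\label{prop_means}
Suppose that, for some $\lambda\in[1,\infty)$, almost every coordinate segment $\ell$ of $Q$ has the following properties:
\begin{itemize}
\item[(a)] $N|_\ell$ is locally constant on $\ell\setminus F$;
\item[(b)] $A^*(z)\le\lambda$ and $[A_*(z),A^*(z)]\cap\Sv=\emptyset$ for all $z\in\ell\cap F$.
\end{itemize}
Then $N$ is constant on almost every coordinate segment.
\end{prop}

\begin{proof}
We may assume that, in some direction, the segments meeting $F$ form a family of positive measure, since otherwise (a) gives the conclusion. Fix any one of the $k$ directions, take it as the last, and write $Q=Q'\times Q''\subset\R^{k-1}\times\R$. Put $N_y:=N(y,\cdot)|_{Q''}$, and $H_y:=\{t:(y,t)\in H\}$ for $H\subset Q$.

\emph{Step 1: the means at the end of a gap.} Let $H\subset F$ be closed in $Q$, let $J\subset Q''$ be an open interval, and let $G\subset Q'$ be measurable. Assume that, for every $y\in G$, the set $H_y$ meets $J$ and $N_y$ is locally constant on $J\setminus H_y$. Assume also that $N$ takes a value $v$ on a subset of $(G\times J)\setminus H$ of positive measure. Let $a$ and $b$ be the essential infimum and supremum of $N$ on $G\times J$.

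We claim that there are a set $G_0\subset G$ of positive measure and a measurable $h:G_0\to J$ with graph in $H$ such that the following holds. For every $G_1\subset G_0$ of positive measure, the mean $\bar A(r)$ of $A((y,h(y)),r)$ over $y\in G_1$ satisfies
\begin{align}
\liminf_{r\to0}\bar A(r)&\ge(v+a)/2,\label{eq_low}\\
\limsup_{r\to0}\bar A(r)&\le(v+b)/2\quad\text{if }\|N\|_\infty<\infty.\label{eq_up}
\end{align}

By Fubini's theorem there is $q\in J$ such that $G_0:=\{y\in G:q\notin H_y,\ N_y(q)=v\}$ has positive measure. For $y\in G_0$, the component of $J\setminus H_y$ containing $q$ has an endpoint $h(y)\in H_y\cap J$, and $N_y=v$ on this component. Shrinking $G_0$, we may suppose that this is always the left endpoint, the other case being symmetric. Then $h(y)=\max\{t\in H_y:t\le q\}$ is upper semicontinuous. Shrinking $G_0$ again, we may suppose that the ellipsoids $E_{(y,h(y))}$ are uniformly bounded and that, for some $\delta>0$ and all $y,y'\in G_0$,
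$$h(y)+\delta<q,\qquad h(y)-\delta\in J,\qquad |h(y)-h(y')|<\delta/2.$$
Define $p^\pm$ as in Lemma \ref{lem_half}, for the set $G_1$. If $r$ is small and $y\in G_1$, every point $(y',t)$ of $(y,h(y))+rE_{(y,h(y))}$ with $y'\in G_1$ satisfies $|t-h(y')|<\delta$. Thus $N=v$ on the part of this ellipsoid lying in $G_1^+$, and $a\le N\le b$ a.e.\ on the part lying in $G_1^-$. Consequently
$$vp^++ap^-\le A((y,h(y)),r)\le vp^++bp^-+\|N\|_\infty(1-p^+-p^-),$$
where the second inequality assumes $\|N\|_\infty<\infty$. Lemma \ref{lem_half} now proves the claim.

\emph{Step 2: $N$ is essentially bounded.} Take $H=F$ and $J=Q''$. Let $G$ be the set of $y$ for which $\{y\}\times Q''$ meets $F$ and satisfies (a) and (b). Suppose that $N$ takes a value $v\ge2$ on a subset of $G\times Q''$ of positive measure. This subset misses $F$, so Step 1 applies. By (b) there are $r_0>0$ and $G_1\subset G_0$ of positive measure such that $A((y,h(y)),r)\le\lambda+1$ for all $y\in G_1$ and $r<r_0$. Then \eqref{eq_low} gives $v\le2\lambda+1$.

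So the characteristic function of $\{N>2\lambda+1\}$ vanishes a.e.\ on almost every segment that meets $F$. By (a), it is constant on almost every segment that misses $F$. This holds in all directions, so the function is a.e.\ constant on $Q$. By our initial assumption the constant is $0$.

\emph{Step 3: a uniform interval for the means.} Consider the countably many sets
$$H=H(\alpha,\beta,r_0):=\{z\in F:\alpha\le A(z,r)\le\beta\text{ for all }0<r<r_0\},$$
where $\alpha<\beta$ and $r_0>0$ are rational and $[\alpha,\beta]\cap\Sv=\emptyset$. They are closed in $Q$ by Step 2.

Suppose that $\{y\}\times Q''$ satisfies (a) and (b) and that $N_y$ is not constant. The set $K$ of points where $N_y$ is not locally constant is nonempty and closed in $Q''$. By (a) and (b) it is covered by the sets $H_y$. Baire's theorem gives one of the sets $H$ and an open interval $J\subset Q''$ with rational endpoints such that $\emptyset\ne K\cap J\subset H_y$. Hence
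\begin{equation}\label{eq_G}
N_y\text{ is not constant on }J,\text{ but is locally constant on }J\setminus H_y.
\end{equation}
If the proposition fails in our direction, then for one pair $(H,J)$ the set $G$ of all $y\in Q'$ satisfying \eqref{eq_G} is not null. This set is Lebesgue measurable. Indeed, it is the difference of the projections of two Borel sets: the set of $(y,s,t)\in Q'\times J^2$ with $s<t$ and $N_y(s)\ne N_y(t)$, and its subset where $[s,t]\cap H_y=\emptyset$.

\emph{Step 4: the two extreme values.} Let $a$ and $b$ be the essential infimum and supremum of $N$ on $G\times J$. They are integers, and each is taken on a set of positive measure. For $y\in G$ there is a point of $J$ where $N_y\ge2$. It is not in $H_y$, so $N_y\ge2$ on an interval. Hence $b\ge2$. Applying \eqref{eq_low} with $v=b$, we get
$$\beta\ge(a+b)/2\ge3/2.$$
Since $3/2\notin[\alpha,\beta]$, it follows that $\alpha>3/2$. But $N=1$ on $H$, so $|H|=0$ by the Lebesgue differentiation theorem. Therefore Step 1 also applies with $v=a$, and \eqref{eq_up} gives $\alpha\le(a+b)/2$. Thus $(a+b)/2\in[\alpha,\beta]\cap\Sv$, a contradiction.
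\end{proof}

\section{Sets whose densities avoid the half-integers}

The result we wish to extend reads as follows.

\begin{thm}[{\cite[Theorem 4.7]{kln}}]
A locally closed definable set with continuous tangent $k$-planes and with $\theta<3/2$ at all of its points is a $C^1$ manifold.
\end{thm}

\begin{dfn}
A point $x\in X$ is \emph{critical} if $I(X,x)\cap\Sv\ne\emptyset$. A set $Z\subset\R^n$ is \emph{negligible} if $|L(Z)|=0$ for almost every linear map $L:\R^n\to\R^{k-1}$.
\end{dfn}

Every set with $\Hm^{k-1}(Z)=0$ is negligible. For $k=1$ only the empty set is.

\begin{thm}\label{thm_main}
Let $X\subset\R^n$ be a locally closed set with continuous tangent $k$-planes whose critical points form a negligible set. Suppose that $\Theta^*(X,\cdot)$ is either finite everywhere on $X$ or bounded outside a negligible set. Then:
\begin{enumerate}
\item $\theta(X,x)$ exists and is a positive integer for every $x\in X$;
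\item $\Sigma=\{x\in X:\theta(X,x)\ge2\}$, so $\Sigma$ is the set of critical points and is negligible;
\item every $x\in X$ is, for a suitable $\pi$, the center of arbitrarily small charts $(U,Q)$ such that $D:=Q\setminus\pi(U\cap\Sigma)$ contains almost every coordinate segment and $\pi|_U$ is a covering of degree $\theta(X,x)$ over $D$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem_branch}
Singular points do occur. The graph of $z\mapsto z^2/|z|^{3/2}$ in $\mathbb C^2$ has continuous tangent $2$-planes and a single singular point, of density $2$. It is not a union of $C^1$ surfaces \cite[Example 4.3]{kln}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
There are a negligible set $Z$ containing the critical points and an increasing sequence of closed subsets $Y_j$ of $X$, with union $X$, such that $\Theta^*\le j$ on $Y_j\setminus Z$. In the bounded case take $Y_j=X$ for large $j$, and $Y_j=\emptyset$ otherwise. In the finite case take
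$$Y_j:=\{x\in X:\Hm^k(X\cap\B(x,r))\le j\mu_kr^k\text{ for all }r<1/j\},$$
which is closed in $X$ by Fatou's lemma.

Fix $x_0\in X$. Given $\pi$, call a set $Y\subset\R^n$ \emph{thin} if almost every line parallel to an axis of $\R^k$ misses $\pi(Y)$. For almost every $\pi$, each of the $k$ maps obtained by deleting a coordinate of $\pi$ sends $Z$ to a null set. We can therefore choose $\pi$ so that $Z$ is thin and $x_0\in X^\pi$.

We claim that $\Sigma\cap X^\pi$ is thin. Let $W$ be the set of points of $X^\pi$ having no neighborhood whose intersection with $\Sigma$ is thin. It is closed in $X^\pi$ and contained in $\Sigma$. Countable unions of thin sets are thin, so $\Sigma':=(\Sigma\cap X^\pi)\setminus W$ is thin. Consequently no nonempty relatively open subset of $W$ is thin.

Suppose that $W\ne\emptyset$. Since $W$ is locally compact, Baire's theorem gives $j$ and a chart $(U,Q)$ with
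$${\rm diam}\,U<1/j,\qquad\emptyset\ne W\cap U\subset X^\pi_j\cap Y_j.$$
By the definition of $X^\pi_j$, this chart is centered at every point of $W\cap U$. By properness, $F:=\pi(W\cap U)$ is closed in $Q$ and $\pi:W\cap U\to F$ is a homeomorphism. Thus $N=1$ on $F$, and the ellipsoids $E_x$, $x\in W\cap U$, form a continuous family indexed by $F$.

Almost every coordinate segment misses $\pi(Z\cup\Sigma')$. Such a segment satisfies condition (a) of Proposition \ref{prop_means} by Lemma \ref{lem_chart}(iii), and condition (b) with $\lambda=j$ by Lemma \ref{lem_density}. So $N$ is constant on almost every coordinate segment, and hence a.e.\ constant. Since $W\cap U$ is not thin, the segments meeting $F$ have positive measure in some direction, and the constant is $1$. Lemma \ref{lem_chart}(ii) gives $U\cap\Sigma=\emptyset$, a contradiction. This proves the claim.

Now let $(U,Q)$ be any chart centered at $x_0$. By the claim and Lemma \ref{lem_chart}(iii), the open set $D$ contains almost every coordinate segment, and $N$ is locally constant on $D$. Hence $N$ is a.e.\ equal to an integer $m\ge1$, and $N=m$ on all of $D$. Lemma \ref{lem_density} gives $\theta(X,x_0)=m$, which proves (i) and (iii). If $m=1$, then $x_0\notin\Sigma$ by Lemma \ref{lem_chart}(ii). The converse is clear, so (ii) holds.
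\end{proof}

\begin{cor}\label{cor_main}
For a locally closed set $X\subset\R^n$ with continuous tangent $k$-planes, the following are equivalent:
\begin{enumerate}
\item $X$ is a $C^1$ manifold;
\item for every $x\in X$, the interval $I(X,x)$ contains none of $\frac32,2,\frac52,\dots,\infty$;
\item $\Theta_*(X,x)<2$ for every $x\in X$, and outside a negligible set $I(X,x)$ contains neither $\frac32$ nor $2$.
\end{enumerate}
\end{cor}

\begin{proof}
A manifold has density $1$, so (i) implies the other two conditions. Under (ii), $\Theta^*$ is finite and there are no critical points, so $\Sigma=\emptyset$ by Theorem \ref{thm_main}. Under (iii), the points outside a negligible set satisfy $\Theta^*<2$ and are not critical. The theorem applies again and gives $\Sigma=\{\theta\ge2\}=\emptyset$.
\end{proof}

\begin{cor}\label{cor_union}
Let $X$ be as in Theorem \ref{thm_main}, with $k\ge2$. If $k=n-1$, or if $\Hm^{k-2}(\{\theta\ge2\})=0$, then every $x\in X$ has a neighborhood in $X$ that is a union of $\theta(X,x)$ manifolds of class $C^1$ and dimension $k$.
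\end{cor}

\begin{proof}
Put $m=\theta(X,x)$. Take a chart as in Theorem \ref{thm_main}(iii), so small that $\|\Lambda_y\|\le L$ on $U$ for some $L$. We first check that the covering over $D$ is trivial. If $k=n-1$, the fibers lie on parallel lines, and we can order the sheets by height. In the other case $\Hm^{k-2}(Q\setminus D)=0$. For a polygonal loop $\gamma$ in $D$, the points $\gamma(s)+t(z-\gamma(s))$ with $z\in Q\setminus D$ and $s,t\in\R$ then form a null set. So the cone over $\gamma$ from almost every point of $Q$ lies in $D$. The same holds for the cone over a pair of points. Hence $D$ is connected and simply connected.

Let $\sigma_1,\dots,\sigma_m$ be the sections over $D$. By Lemma \ref{lem_chart}(ii) they are $L$-Lipschitz on almost every coordinate segment. Almost every pair of points of $Q$ is joined by a path along $k$ such segments, one in each direction. So, by continuity, the $\sigma_i$ are $kL$-Lipschitz on $D$. Their continuous extensions to $Q$ take values in $U$ by properness, and are $C^1$ by Lemma \ref{lem_chart}(ii). The union of their images is closed in $U$. It contains $U\cap\pi^{-1}(D)$, which is dense because $\pi|_U$ is open. Thus this union is $U$.
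\end{proof}

The product of the surface in Remark \ref{rem_branch} with $\R^{k-2}$ shows that the exponent $k-2$ is optimal here.

\section{The lower density alone}

When only $\Theta_*$ is controlled, we need points at which a set lies almost in a half-space at all small scales.

\begin{lem}\label{lem_cantor}
Let $k\ge2$, and let $F$ be a nonempty relatively closed subset of a cube $Q\subset\R^k$, with $F\ne Q$ and without isolated points. Put
$$\omega(z,r):=r^{-k}\inf_{\|\nu\|=1}\big|\{w\in F\cap\B(z,r):\langle w-z,\nu\rangle>0\}\big|.$$
Then $\lim_{r\to0}\omega(z,r)=0$ for uncountably many $z\in F$.
\end{lem}

\begin{proof}
Let $P$ be the nonempty set of points of $F$ lying on the boundary of an open ball disjoint from $F$. There is a constant $C=C(k)$ such that
\begin{equation}\label{eq_omega}
|\omega(z,r)-\omega(z',r)|\le C\|z-z'\|/r,\qquad\omega(z,r)\le Cr/R.
\end{equation}
The first inequality holds for all $z,z'$, and the second when $z\in P$ has such a ball of radius $R$.

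We claim that for $z\in P$ and $\eps>0$ there is $z'\in P$ with $0<\|z'-z\|<\eps$ and $\omega(z',r)\le\omega(z,r)+\eps$ for all $r>0$. Assume $z=0$. The function
$$\nu\mapsto\max\{\langle u,\nu\rangle:u\in\tg_0F,\ \|u\|=1\}$$
is continuous on the unit sphere, which is connected. It takes the value $1$ because $0$ is not isolated in $F$, and a value $\le0$ because $0\in P$. So it vanishes at some $\nu$. Let $u$ realize the maximum there, and choose $w_i\in F$ with $t_i:=\|w_i\|\to0$ and $w_i/t_i\to u$.

Fix $L\ge1$. For large $i$ there is a point $z_i\in F$ nearest to $t_i(u+L\nu)$. Any limit point $v$ of the bounded sequence $z_i/t_i$ lies in $\tg_0F$, so $\langle v,\nu\rangle\le0$. Comparison with $w_i$ gives $\|v-u-L\nu\|\le L$. These inequalities force $v=u$. Thus $\|z_i\|=(1+o(1))t_i$, and $z_i\in P$ has a ball of radius $(L+o(1))t_i$. Use the first inequality in \eqref{eq_omega} for $r\ge\sqrt L\,t_i$ and the second for $r<\sqrt L\,t_i$. For large $i$ we obtain $\omega(z_i,r)\le\omega(0,r)+2C/\sqrt L$ for all $r$. Taking $L$ large proves the claim.

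Start with $P_0=\{z_0\}\subset P$, and put $P_{j+1}=P_j\cup\{z':z\in P_j\}$, applying the claim with $\eps=\eps_j$. We choose $2\eps_0<{\rm dist}(z_0,\partial Q)$ and, for $j\ge1$, $\eps_j\le\eps_{j-1}/2$ with $5\eps_j$ less than all distances between distinct points of $P_j$. The branches of the resulting binary tree converge to distinct points of $F$. If $z$ is the limit of a branch through $w\in P_j$, then $\omega(z,r)\le\omega(w,r)+2\eps_j$ for all $r$. So $\limsup_{r\to0}\omega(z,r)\le2\eps_j$ for every $j$.
\end{proof}

\begin{thm}\label{thm_lower}
Let $X\subset\R^n$ be a locally closed set with continuous tangent $k$-planes, $k\ge2$. If $\Theta_*(X,x)<3/2$ outside a countable set, then the conclusions of Theorem \ref{thm_main} hold. In particular, $X$ is a $C^1$ manifold if $\Theta_*<2$ at the exceptional points.
\end{thm}

\begin{proof}
Let $(U,Q)$ be a chart centered at $x\in\Sigma$. By Lemma \ref{lem_chart}, the set $F_0:=\{N=1\}$ is closed in $Q$ and different from $Q$. Suppose that it is uncountable. Its set $F$ of condensation points in $Q$ differs from it by a countable set and satisfies the hypotheses of Lemma \ref{lem_cantor}. If $\omega(z,r)\to0$, then $|F_0\cap(z+rE)|\le(\frac12+o(1))|rE|$ for every ellipsoid $E$. By Lemma \ref{lem_density}, the point of $U$ over such a $z\in F$ has $\Theta_*\ge3/2$. There are uncountably many of these points, a contradiction.

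So $F_0$ is countable, and Lemma \ref{lem_density} gives $\Theta_*(X,x)\ge2$. Hence $\Sigma$ is countable, and therefore negligible. Since $\theta=1$ outside $\Sigma$, Theorem \ref{thm_main} applies.
\end{proof}

\section{Sharpness of the hypotheses}

All our examples come from one construction. Let $D_i\subset\R^k$ be disjoint open sets with integer \emph{weights} $m_i\ge2$. Take a $C^1$ function $f\ge0$ with $\{f>0\}=\bigcup_iD_i$, and set
$$X:=(\R^k\times\{0\})\cup\bigcup_i\bigcup_{l=1}^{m_i-1}\{(z,\tfrac l{m_i}f(z)):z\in D_i\}\subset\R^{k+1}.$$
Since $df=0$ on $\{f=0\}$, the set $X$ is closed and has continuous tangent $k$-planes. Its singular set is $\partial(\bigcup_iD_i)\times\{0\}$. Let $N=m_i$ on $D_i$ and $N=1$ elsewhere. By Lemma \ref{lem_density}, the densities at a singular point $(z,0)$ are the lower and upper limits of the means of $N$ over $\B(z,r)$.

\begin{exa}\label{exa_values}
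\emph{For each $s\in\Sv$ there is a singular $X$ whose density exists everywhere and takes only the values $1$ and $s$.}

For $s<\infty$, take a single ball with weight $2s-1$. For $s=\infty$, let $D_j$ be the product of $\R^{k-1}$ with the union of the gaps of length $3^{-j}$ of the ternary Cantor set, and let $m_j=j+1$. If $(z,0)$ is singular and $3^{-j}\le r/2<3^{1-j}$, then $N\ge j$ on a fixed proportion of $\B(z,r)$. So the density there is infinite.

For $s=3/2$ and a small ball, we have $\theta<2$ everywhere and the critical set is a sphere of arbitrarily small $\Hm^{k-1}$ measure. So exceptional sets of small positive $\Hm^{k-1}$ measure cannot be allowed in Theorem \ref{thm_main} or Corollary \ref{cor_main}.
\end{exa}

\begin{exa}\label{exa_finite}
\emph{For $k\ge2$, Theorem \ref{thm_main} fails without the assumption on $\Theta^*$, even if the critical set has Hausdorff dimension $0$.}

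Call $(m-1)|D|$ the \emph{mass} of a ball $D$ of weight $m$, and let $2D$ be the concentric ball of twice the radius. Fix a small $\eta>0$ and start with the unit ball, of weight $2$. Given a ball $D$, choose for each $j\ge j_D$ a maximal $2^{-j}$-separated subset of the sphere at distance $2^{-j}$ outside $D$. At each chosen point center a ball of mass $\eta2^{-jk}$ and radius at most $2^{-j}/10$. These balls are the \emph{children} of $D$, and their doubles have disjoint closures. Take $j_D$ so large that these closures lie in $2D$ and the total mass of the children is at most half the mass of $D$. Repeat the construction for each child. By taking large weights we can make the radii $r_i$ of generation $l\ge1$ satisfy $\sum r_i^{1/l}\le1/2$. The set $Z$ of points lying in a doubled ball of every generation then has dimension $0$.

If $(z,0)$ is singular and $z\notin Z$, then $z\in\partial D$ for a ball $D$ of some weight $m$. For small $r$, the only other balls meeting $\B(z,r)$ are descendants of $D$. Their mass inside $\B(z,r)$ lies between $c\eta r^k$ and $C\eta r^k$, with $c,C>0$ depending only on $k$. Indeed, $\B(z,r)$ contains a child with $2^{-j}$ comparable to $r$. It meets the doubles of $O((2^jr)^{k-1})$ children of index $j$ if $2^{-j}\le2r$, and of none otherwise. Hence
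$$I(X,(z,0))\subset\tfrac{m+1}2+[c\eta/\mu_k,\,C\eta/\mu_k].$$
If $C\eta<\mu_k/2$, this interval misses $\frac12\mathbb Z$. So all critical points lie in $Z\times\{0\}$, while the density is not an integer on the spheres $\partial D\times\{0\}$.
\end{exa}

\begin{exa}\label{exa_lower}
\emph{For $k\ge2$ and $\eps>0$ there is a singular $X$ with $\Theta_*<2$ everywhere and $\Theta_*<3/2$ outside a set of Hausdorff dimension less than $k-2+\eps$.}

We use a curve of von Koch type. Let $M$ be a large integer, $\rho=2^{-M}$, and
$$e(u):=-u\log u-(1-u)\log(1-u),\qquad\gamma:=\frac{\max(e-e(\rho),0)}{10M}.$$
On $(\rho,1-\rho)$ we have $|\gamma'|\le1/10$ and $\gamma''(u)\le-1/(10Mu)$. Elsewhere in $[0,1]$ we have $\gamma=0$. Subdivide $[0,1]$ symmetrically about $1/2$, keeping $[0,\rho]$ whole and cutting each $[2^{-j-1},2^{-j}]$, $1\le j<M$, into $M^2$ equal parts. Let $g$ be the piecewise linear interpolant of $\gamma$ on this subdivision, and put
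$$\Delta:=\{(u,v):0\le v\le\min(u,1-u)\},\qquad V:=\{(u,v)\in\Delta:v<g(u)\}.$$
For each edge of the graph of $g$, let $\phi_i$ be the direct similarity taking $(0,0)$ and $(1,0)$ to its left and right endpoints. The triangle $\phi_i(\Delta)$ lies in $\Delta$, and its apex lies vertically above an interior point of the edge. The set $K:=\Delta\setminus(V\cup\bigcup_i\phi_i(\Delta))$ has positive area. Call $i$ \emph{central} if its edge lies over $[2\rho,1-2\rho]$. There are $2M^2+2$ other indices, and their similarities have ratio at most $\rho$.

The maps of generation $l\ge0$ are the maps $\psi=\tau\phi_{i_1}\cdots\phi_{i_l}$, where $\tau$ is a horizontal translation by an integer. Let $\Omega_0=\{v<0\}$, and obtain $\Omega_{l+1}$ from $\Omega_l$ by adding the sets $\psi(V)$ of generation $l$. By induction, the triangles $\psi(\Delta)$ of generation $l$ meet each other only at endpoints of their bases, and $\Omega_l$ is an open set, disjoint from them and bounded by their bases. Therefore $\Omega:=\bigcup_l\Omega_l$ misses every $\psi(K)$, and each point of $\partial\Omega$ lies in a nested sequence of triangles $\tau\phi_{i_1}\cdots\phi_{i_l}(\Delta)$.

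Construct $X$ from the single set $\Omega\times\R^{k-2}$ with weight $2$. At a singular point $\Theta_*=2-d$, where $d$ is the upper Lebesgue density of $(\R^2\setminus\Omega)\times\R^{k-2}$. The sets $\psi(K)$ show that $d>0$, so $\Theta_*<2$ everywhere.

Now let $p=(u,v)\in\phi_i(\Delta)$ with $i$ central. By symmetry assume $u\le1/2$. The disc $\B(p,u/4)$ lies over $(\rho,1-\rho)$ and below the upper sides of $\Delta$. Over $[3u/4,5u/4]$ the subdivision has mesh at most $2u/M^2$. So $v\ge\gamma(u)-2u/M^2$, and over this interval $V$ and all the triangles $\phi_{i'}(\Delta)$ lie below the graph of $\gamma+2u/M^2$. By Taylor's formula, $K$ contains every point $(u+s,v+w)$ of the disc with
$$w>\gamma'(u)s-\frac{s^2}{25Mu}+\frac{4u}{M^2}.$$
Hence $K\times\R^{k-2}$ fills a proportion at least $\frac12+c/M-C/M^2$ of any ball of radius $u/4$ centered on $\{p\}\times\R^{k-2}$, where $c,C>0$ depend only on $k$. For large $M$ this number exceeds $1/2$.

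By self-similarity, $d>1/2$, and so $\Theta_*<3/2$, over each point of $\partial\Omega$ whose sequence $(i_l)$ has infinitely many central terms. The remaining points of $\partial\Omega$ lie in countably many similar copies of a set that is covered, for every $l$, by $(2M^2+2)^l$ triangles of diameter at most $\rho^l$. So the Hausdorff dimension of $\{\Theta_*\ge3/2\}$ is at most
$$k-2+\frac{\log(2M^2+2)}{M\log2},$$
which is less than $k-2+\eps$ for large $M$.
\end{exa}

\begin{thebibliography}{9}
\bibitem{bg} F. Bigolin and G. H. Greco, \emph{Geometric characterizations of $C^1$ manifolds in Euclidean spaces by tangent cones}, J. Math. Anal. Appl. 396 (2012), 145--163.
\bibitem{ch} M. Chleb\'ik, \emph{Going beyond variation of sets}, Nonlinear Anal. 153 (2017).
\bibitem{fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{gh} M. Ghomi and R. Howard, \emph{Tangent cones and regularity of real hypersurfaces}, J. Reine Angew. Math. 697 (2014); arXiv:1005.2761.
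\bibitem{kln} K. Kurdyka, O. Le Gal and N. Nguyen, \emph{Tangent cones and $C^1$ regularity of definable sets}, J. Math. Anal. Appl. 457 (2018). Statement numbers refer to the arXiv version of March 2017.
\bibitem{rs} A. G. Rocha and J. E. Sampaio, \emph{On smoothness, tangent cones, and the metric geometry of definable sets}, arXiv:2507.14950.
\end{thebibliography}

\end{document}
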